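# LINEAR RELATIONS BETWEEN BOUNDARY STRATA IN GENUS ZERO

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1. The additive presentation.** The cohomology of the moduli space $\overline M_{0S}$ of stable genus zero curves with points labelled by $S$ has two descriptions. Keel [Ke] presented it as a ring generated by the boundary divisors. Kontsevich and Manin presented Keel's ring as a linear space: it is spanned by the monomials attached to stable trees, and all relations between them come from splitting one vertex in two different ways. This is the main theorem of [KM2] (Theorem 2.2 there, announced as Theorem 7.3 of [KM1]). It is what allows one to recover a Cohomological Field Theory from its potential, and hence to form tensor products of potentials.

This note gives a short proof, valid over any commutative ring. It consists of a triangular change of basis, one multiplication formula, and an induction on the number of factors in a product.

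**0.2. Earlier proofs.** In [KM2], Keel's ring is made to act on the space of formal trees modulo the expected relations. The rule for a self-intersection involves choices. One must therefore verify, case by case, that the operators do not depend on these choices, commute, satisfy Keel's relations, and preserve the relations between trees.

Getzler [G] and Petersen [P] use instead the spectral sequence of the boundary stratification and mixed Hodge theory. Bae and Schmitt [BS] use higher Chow groups of the open strata. These proofs work on the moduli space itself and do not need Keel's theorem, which can be reproved by similar means [Ne].

There is also a toric route. Keel's ring is the Chow ring of a smooth toric variety [FY], and such rings have an additive presentation by [FMSS]. Amini and Piquerez [AP] prove this presentation combinatorially, under the name of localization lemma. Hsiao, Karu and Yang [HKY] prove the dual statement about Minkowski weights over $\mathbf R$. To finish along these lines, one must also identify the toric relations with those of [KM2].

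**0.3. The method.** We postpone Keel's linear relations and work in a ring $B$ defined by monomial relations only. There we write down a basis which contains all the tree monomials, and whose other elements lie in the ideal of the linear relations. Since it is a basis, no map has to be shown to be well defined. The verifications of [KM2] disappear, and no Hodge theory, higher Chow groups or fans take their place.

Several ingredients are borrowed. The linear forms $h_p$ below come from De Concini and Procesi [DP]; see also [FY]. Viewing $B$ as a module over the linear forms, generated by squarefree monomials, is the toric case of Brion's approach to equivariant Chow groups [Br]. Trading one linear form for another at the cost of a relation occurs in [HKY, Lemma 2.2], with one system of forms serving all cones. The point here is to let the system depend on the tree, with exactly one form per vertex. This turns a spanning set into a basis.

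The basis is constructed in § 1, and the theorem is stated and proved in § 2. We first fix notation.

**0.4. Trees and Keel's ring.** Let $K$ be a commutative ring and $S$ a finite set, $|S|\ge 3$. By a *tree* we mean an isomorphism class of finite trees with tails labelled bijectively by $S$ and with at least three flags at each vertex. (The *flags* at a vertex are the edges and tails attached to it.) An unordered partition of a set into two parts is *stable* if each part has at least two elements. We write $ij\,\sigma\,kl$ if $i,j$ lie in one part of $\sigma$ and $k,l$ in the other.

Let $F_S$ be the polynomial ring over $K$ in variables $D_\sigma$ indexed by the stable partitions of $S$. Keel's ring is $H^*_S=F_S/I_S$, where $I_S$ is generated by the products

$$D_\sigma D_\rho\quad\text{such that each part of $\sigma$ meets each part of $\rho$,}\tag{0.1}$$

and by the linear forms

$$\sum_{ij\,\sigma\,kl}D_\sigma-\sum_{kj\,\sigma\,il}D_\sigma,\qquad i,j,k,l\in S\ \text{distinct.}\tag{0.2}$$

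Cutting an edge $e$ of a tree $\tau$ gives a stable partition $\sigma(e)$ of $S$. The monomials $m(\tau)=\prod_e D_{\sigma(e)}$ are called *good*.

For $K=\mathbf Z$ or a field of characteristic zero, Keel's theorem states that sending $D_\sigma$ to the class of the corresponding boundary divisor gives an isomorphism $H^*_S\cong H^*(\overline M_{0S},K)$. The theorem of [KM2] is a statement about $F_S/I_S$, and we use Keel's theorem only in 2.3, to translate it into geometry.

## § 1. A basis adapted to trees

**1.1. Trees as families of subsets.** Fix a label $0\in S$ and put $N=S\setminus\{0\}$. A *cluster* is a subset of $N$ with at least two elements. Two clusters *cross* if they meet and neither contains the other. The map $A\mapsto\{A,S\setminus A\}$ identifies the clusters $A\ne N$ with the stable partitions of $S$, and we write $D_A$ for the corresponding variable. All complements contain $0$, so the products (0.1) are the $D_AD_C$ with $A$ and $C$ crossing.

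Hang a tree by its tail $0$, and attach to each vertex the set of labels below it. We get distinct, pairwise non-crossing clusters, one of which is $N$. Conversely, each such family comes from a unique tree: join every member $A\neq N$ to the smallest member $A^+$ strictly containing it, attach each tail $i\in N$ to the smallest member containing $i$, and attach $0$ to $N$. From now on we identify a tree with its family of clusters. Then

$$m(\tau)=\prod_{A\in\tau,\ A\ne N}D_A .$$

So each squarefree monomial of $F_S$ not divisible by a product (0.1) equals $m(\tau)$ for exactly one $\tau$.

At a vertex $A\in\tau$, one flag leads towards the tail $0$; call it the *upper* flag. We identify each of the other flags with the set of labels to which it leads, and call these sets the *blocks* of $A$. There are at least two blocks, they partition $A$, and each is a singleton or a member of $\tau$.

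A two-element set $p\subseteq N$ will be called a *pair*. It *splits at* $A\in\tau$ if $A$ is the smallest member of $\tau$ containing $p$, that is, if its elements lie in different blocks of $A$. Every pair splits at exactly one vertex of $\tau$, and at every vertex some pair splits.

**1.2. Standard products.** Adjoin one more variable $D_N$, and let $B$ be the quotient of $F_S[D_N]$ by the products (0.1) alone. For each pair $p$ put

$$h_p=\sum_{C\supseteq p}D_C\in B,$$

the sum being over all clusters containing $p$, including $N$.

For each tree $\tau$ and each $A\in\tau$, choose a pair $p(\tau,A)$ which splits at $A$. The choices are arbitrary, and need not be compatible for different trees. We call *standard* the products

$$m(\tau)\prod_{A\in\tau}h_{p(\tau,A)}^{\,n_A},\qquad n_A\ge0.\tag{1.1}$$

**1.3. Proposition.** *The standard products form a basis of $B$ over $K$.*

**Proof.** The monomials in pairwise non-crossing variables form a basis of $B$. Each of them is, in a unique way, some $m(\tau)$ times a monomial in the $D_A$, $A\in\tau$. Thus

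$$B=\bigoplus_\tau B_\tau,\qquad B_\tau=m(\tau)\,K[D_A: A\in\tau].$$

Fix $\tau$. The members of $\tau$ containing $p(\tau,A)$ are those containing $A$. So $h_{p(\tau,A)}$ is the sum of

$$y_A=\sum_{C\in\tau,\ C\supseteq A}D_C$$

and of some variables $D_C$ with $C\notin\tau$. Therefore (1.1) equals $m(\tau)\prod y_A^{n_A}$ plus terms in the $B_{\tau'}$ with $\tau'\supsetneq\tau$.

The substitution of $y$ for $D$ is invertible, since $D_N=y_N$ and $D_A=y_A-y_{A^+}$ for $A\ne N$. Hence the elements $m(\tau)\prod y_A^{n_A}$ form a basis of $B_\tau$, and for varying $\tau$ a basis of $B$. The standard products are obtained from this basis by a transformation which is unitriangular with respect to inclusion of trees. There are finitely many trees, so it is invertible. ∎

Let $V$ be the span of the good monomials. They are linearly independent both in $F_S$ and in $B$, so we may regard $V$ as lying in either ring. Let $U$ be the span of the standard products with some $n_A>0$. The Proposition gives

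$$B=V\oplus U.\tag{1.2}$$

## § 2. Relations between good monomials

**2.1. Basic relations.** Let $A$ be a vertex of a tree $\tau$. For a stable partition $\alpha$ of the flags at $A$, let $\tau_\alpha$ be the tree in which this vertex is replaced by an edge, with the two parts of $\alpha$ at its two ends. For distinct flags $a,b,c,d$ at $A$ put

$$R(\tau,A;a,b,c,d)=\sum_{ab\,\alpha\,cd}m(\tau_\alpha)-\sum_{cb\,\alpha\,ad}m(\tau_\alpha).\tag{2.1}$$

These are the *basic relations* of [KM2]. Denote by $W\subseteq V$ the span of all of them. For the one-vertex tree they are the forms (0.2).

**2.2. Theorem (Kontsevich–Manin).** *The natural map $V\to H^*_S$ is surjective, and its kernel is $W$. In particular, a linear combination of good monomials of degree $r+1$ lies in $I_S$ if and only if it is a linear combination of the elements (2.1) for trees $\tau$ with $r$ edges.*

The second assertion is the degree $r+1$ part of the first. The only calculation needed is the following one.

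**2.2.1. Exchange Lemma.** *Fix a tree $\tau$ and a vertex $A\in\tau$. In $B$, the basic relations $R(\tau,A;a,b,c,d)$ have the same span as the elements $(h_p-h_q)\,m(\tau)$, where $p$ and $q$ run over the pairs which split at $A$.*

**Proof of the Theorem, granting the Lemma.** Let $J\subseteq B$ be the ideal generated by all $h_p$. For the one-vertex tree, the Lemma says that the forms (0.2) have the same span as the differences $h_p-h_q$. The quotient of $B$ by these differences is therefore $H_S^*[D_N]$. In it, all $h_p$ become one element $D_N+\ell$ with $\ell\in H^*_S$. Hence $B/J=H^*_S$, and by (1.2) it suffices to prove that

$$J=W\oplus U.\tag{2.2}$$

We have $U\subseteq J$ by definition, and $W\subseteq J$ by the Lemma. In the other direction, Proposition 1.3 shows that $J$ is spanned by the products

$$h_{p_1}\cdots h_{p_n}\,m(\tau),\qquad n\ge1,\tag{2.3}$$

with arbitrary pairs $p_1,\dots,p_n$ and arbitrary $\tau$. We show by induction on $n$ that they lie in $W+U$.

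Replace one pair $p_t$ by $p(\tau,A)$, where $A$ is the vertex of $\tau$ at which $p_t$ splits. By the Lemma, the product changes by

$$w\prod_{u\ne t}h_{p_u}\qquad\text{for some } w\in W.$$

If $n=1$, this change lies in $W$. If $n>1$, it is a linear combination of products (2.3) with $n-1$ factors $h$, because $w$ is a linear combination of good monomials. So it lies in $W+U$ by induction. Once this replacement has been made for $t=1,\dots,n$, the product has become standard and lies in $U$. This proves (2.2). ∎

**2.2.2. Proof of the Exchange Lemma.** Call a cluster *admissible* if it is a union of at least two, but not all, blocks of $A$. Stable partitions $\alpha$ of the flags at $A$ correspond bijectively to admissible clusters: take for $C$ the union of the blocks in the part which does not contain the upper flag. Then $\tau_\alpha=\tau\cup\{C\}$ and $m(\tau_\alpha)=D_C\,m(\tau)$. For distinct blocks $a,b$ put

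$$s_{ab}=\sum_{\substack{C\text{ admissible}\\ C\supseteq a\cup b}}D_C\,m(\tau),$$

and put $s_{ab}=0$ if $a$ or $b$ is the upper flag. We show that both families in the Lemma have the same span as the differences

$$s_{ab}-s_{cd},\qquad a,b,c,d\ \text{blocks},\quad a\ne b,\quad c\ne d.\tag{2.4}$$

a) *The elements $(h_p-h_q)\,m(\tau)$.* Let $p$ have its elements in distinct blocks $a,b$ of $A$. A cluster $C\supseteq p$ with $D_C\,m(\tau)\ne0$ crosses no member of $\tau$. It meets $A$, so either $C\supseteq A$ or $C\subsetneq A$. In the second case $C$ lies in no block, and therefore contains every block which it meets. Thus it is admissible and contains $a\cup b$. It follows that

$$h_p\,m(\tau)=s_{ab}+\sum_{C\supseteq A}D_C\,m(\tau).$$

The last sum does not depend on $p$. So the elements $(h_p-h_q)\,m(\tau)$ are exactly the differences (2.4).

b) *The basic relations.* For any distinct flags $a,b,c,d$ at $A$ we have

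$$R(\tau,A;a,b,c,d)=s_{ab}+s_{cd}-s_{cb}-s_{ad}.\tag{2.5}$$

To check this, fix $\alpha$ and the corresponding $C$. Put $x_f=1$ if $f$ is a block contained in $C$, and $x_f=0$ for all other flags $f$. The coefficient of $m(\tau_\alpha)$ on the right is

$$x_ax_b+x_cx_d-x_cx_b-x_ax_d=(x_a-x_c)(x_b-x_d).$$

This is $1$ if $ab\,\alpha\,cd$, is $-1$ if $cb\,\alpha\,ad$, and is $0$ otherwise, as in (2.1).

If $a,b,c,d$ are all blocks, (2.5) is a sum of two differences (2.4). If one of them is the upper flag, one term of each sign vanishes and a single difference remains. Conversely, taking the upper flag for $d$ shows that $s_{ab}-s_{cb}$ is a basic relation for any three distinct blocks. For four distinct blocks, $s_{ab}-s_{cd}=(s_{ab}-s_{cb})+(s_{bc}-s_{dc})$ is a sum of two such relations. ∎

The proof of Theorem 2.2 is complete.

**2.3. Corollary.** *Let $K$ be $\mathbf Z$ or a field of characteristic zero. The classes of the closed strata $\overline M_\tau$ span $H_*(\overline M_{0S},K)$. The linear relations between them are spanned by the expressions (2.1) with $[\overline M_{\tau_\alpha}]$ in place of $m(\tau_\alpha)$.*

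**Proof.** The stratum $\overline M_\tau$ is the transversal intersection of the boundary divisors corresponding to the edges of $\tau$. So Keel's isomorphism (see 0.4) followed by Poincaré duality takes $m(\tau)$ to $[\overline M_\tau]$. Now apply Theorem 2.2. ∎
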